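\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}

\newcommand{\tb}{\textbf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NF}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Si}{S_\infty}
\newcommand{\bA}{{\bm{A}}}
\newcommand{\bB}{{\bm{B}}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\dom}{dom}
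\DeclareMathOperator{\ran}{ran}

\title{Generic equivariant expansions\\ without trivial algebraic closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolman showed that the existence of generic equivariant expansions does not depend on the acting group, for non-trivial structures with trivial algebraic closure, and asked whether the assumption on algebraic closure is needed. We give a complete answer. Apart from structures that are definable from equality over a finite set, the logic actions of any two countably infinite groups are generically orbit equivalent, by a map that preserves the structure on each orbit. From this we determine exactly which classes of structures satisfy Wolman's conclusion, and we show that once his assumption is dropped, the complete invariant of a group is its collection of finite subgroups. We also treat actions with finite stabilizers, and characterize the existence of generic expansions by a combinatorial condition that mentions no acting group.
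\end{abstract}

\section{Introduction}

An \emph{expansion problem} is a pair $(\K,\K^*)$ of classes of countably infinite structures, in languages $\LL\subseteq\LL^*$. To solve it for $\bA\in\K$ is to add relations to $\bA$, such as a colouring or an order, so as to obtain a member of $\K^*$. Throughout, $\K$ is a $G_\delta$ class and $\K^*$ is a Borel class. A countably infinite group $\Gamma$ acts by left translation on the Polish space $\K(\Gamma)$ of members of $\K$ with universe $\Gamma$. Following \cite{W}, we say that \emph{$\K$ admits $\Gamma$-equivariant expansions to $\K^*$ generically} if the problem is solved by an equivariant Borel map on an invariant dense $G_\delta$ subset of $\K(\Gamma)$.

A structure has \emph{trivial algebraic closure (TAC)} if the automorphisms fixing any given finite set pointwise have no finite orbit outside that set. It is \emph{definable from equality} if every permutation is an automorphism. Our starting point is the following theorem.

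\begin{thm}[{Wolman \cite[Theorem~1.2]{W}}]\label{thm:wolman}
If the generic element of $\K$ has TAC and is not definable from equality, then $\K$ admits $\Gamma$-equivariant expansions to $\K^*$ generically either for all countably infinite groups $\Gamma$ or for none.
\end{thm}

TAC fails for every infinite connected locally finite graph, and hence for many of the usual objects of descriptive combinatorics. Wolman asks in \cite[Problem~5.1]{W} whether it can be omitted. We settle this question, and we obtain the independence of the group from an isomorphism theorem.

Two isomorphism theorems are classical in generic dynamics. By Sullivan, Weiss and Wright \cite{SWW}, all topologically transitive actions of countable groups on perfect Polish spaces are generically orbit equivalent. By Keane and Weiss \cite[Theorem~2]{Weiss}, all non-trivial full shifts of a fixed infinite group are generically conjugate. To compare expansion problems one needs something different. Each free orbit $\Gamma\cdot\bA\subseteq\K(\Gamma)$ carries a copy of $\bA$, transported along $\gamma\mapsto\gamma^{-1}\bA$. These copies form the \emph{canonical structuring} of the orbit equivalence relation, and an equivariant expansion is an expansion of this structuring. We therefore need an orbit equivalence that preserves it.

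\paragraph*{Organization.} Section~\ref{sec:prelim} fixes notation. Call a structure \emph{finitary} if, for some finite set $F$, every permutation fixing $F$ pointwise is an automorphism. This is a very degenerate property: no infinite group, linear order or connected locally finite graph has it. Our main result is proved in Sections~\ref{sec:iso}--\ref{sec:coset}.

\begin{thm}\label{thm:main}
Suppose that the generic element of $\K$ is not finitary, and let $\Gamma,\Lambda$ be countably infinite groups. There are invariant dense $G_\delta$ sets $X\subseteq\K(\Gamma)$ and $Y\subseteq\K(\Lambda)$, on which the actions are free, and a homeomorphism $X\to Y$ which maps orbits onto orbits and is an isomorphism of the canonical structurings.

In particular, for every $\K^*$, the class $\K$ admits $\Gamma$-equivariant expansions to $\K^*$ generically if and only if it admits $\Lambda$-equivariant expansions to $\K^*$ generically.
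\end{thm}

A finitary structure with TAC is definable from equality, so this contains Theorem~\ref{thm:wolman}. Even under TAC the conclusion is stronger, since the proof in \cite{W} produces only a map in one direction into a prescribed comeagre set. Our homeomorphism is moreover the restriction of a Borel map that depends only on $\LL$, $\Gamma$ and $\Lambda$.

In Section~\ref{sec:expansions} we add the finitary structures. This gives the optimal hypothesis on $\K$ in Theorem~\ref{thm:wolman}.

\begin{thm}\label{thm:classes}
For a $G_\delta$ class $\K$, the following are equivalent:
\begin{enumerate}
\item For every Borel class $\K^*$, the class $\K$ admits $\Gamma$-equivariant expansions to $\K^*$ generically either for all countably infinite groups $\Gamma$ or for none.
\item The finitary structures that have a fixed-point-free automorphism of prime order form a meagre subset of $\K$.
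\end{enumerate}
\end{thm}

It also shows exactly what remains of Theorem~\ref{thm:wolman} if TAC is simply deleted. The resulting statement is false for general groups, but true for torsion-free ones.

\begin{thm}\label{thm:groups}
For countably infinite groups $\Gamma,\Lambda$, the following are equivalent:
\begin{enumerate}
\item Every finite subgroup of $\Lambda$ embeds into $\Gamma$.
\item Whenever the generic element of $\K$ is not definable from equality and $\K$ admits $\Gamma$-equivariant expansions to $\K^*$ generically, it also admits $\Lambda$-equivariant expansions to $\K^*$ generically.
\end{enumerate}
\end{thm}

Non-free actions on the universe are suggested for study in \cite[Section~2.3]{W}. Our proof gives the last assertion of Theorem~\ref{thm:main} for all infinite permutation groups with finite point stabilizers (Corollary~\ref{cor:independent}), and it extends to no other discrete permutation group (Proposition~\ref{prop:nonproper}).

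In Section~\ref{sec:criterion} we identify the common answer when $\K^*$ is $G_\delta$: generic expansions exist exactly when there is a family of finite partial solutions in which disjoint members can always be glued together (Theorem~\ref{thm:criterion}). This is an analogue of Bernshteyn's characterization of the Baire measurable colourings of a shift by the join property \cite{Ber}. Section~\ref{sec:examples} contains examples. One of them is the generic equivariant form of Vizing's Theorem, an open entry of \cite[Table~1]{W}. Section~\ref{sec:problems} states a remaining problem, and Appendix~\ref{app} proves a marker lemma.

\section{Preliminaries}\label{sec:prelim}

We use standard descriptive set theory from \cite{CDST}, notably the Kuratowski--Ulam Theorem and the fact that a Baire measurable map between Polish spaces is continuous on a dense $G_\delta$ set.

\subsection{Structures and category}

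Languages are countable and relational, with positive arities. From now on all infinite structures have universe $\N$. The group $\Si$ of permutations of $\N$ acts continuously on the compact space $\Mod_\LL$ of $\LL$-structures, with
\[e^{-1}\bA\models R(\bar u)\iff\bA\models R(e\bar u).\]
A \tb{class} is an invariant subset of $\Mod_\LL$. Generic $\Gamma$-equivariant expansions are defined as before for any countable $\Gamma\le\Si$. A group acting on itself is viewed as a \tb{regular} (free and transitive) subgroup of $\Si$, the element $\gamma$ being identified with the point $\gamma(0)$.

Let $P$ be a Polish $\Si$-space, possibly a single point. The map $(\bA,e,p)\mapsto(e^{-1}\bA,e,e^{-1}p)$ is a homeomorphism of $\K\times\Si\times P$. By the Kuratowski--Ulam Theorem, a Borel set $W\subseteq\K\times P$ is therefore meagre if and only if
\begin{equation}\label{eq:KU}
\{(e,p):(e^{-1}\bA,e^{-1}p)\in W\}\text{ is meagre for the generic }\bA\in\K.
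\end{equation}

For a countable group $\Gamma$, two Polish $\Gamma$-spaces are \tb{generically conjugate} if there is an equivariant homeomorphism between invariant dense $G_\delta$ subsets of them. This is an equivalence relation, and it is compatible with products.

\begin{lem}\label{lem:homeo}
Let two countable groups act continuously on two Polish spaces. Let $\theta:X\to Y$ be a Borel bijection between invariant comeagre Borel sets which maps orbits onto orbits. Suppose that an invariant Borel set $W\subseteq X$ is meagre if and only if $\theta(W)$ is meagre. Then $\theta$ restricts to a homeomorphism between invariant dense $G_\delta$ sets.
\end{lem}

\begin{proof}
Take invariant dense $G_\delta$ sets $X'\subseteq X$ and $Y'\subseteq Y$ on which $\theta$ and $\theta^{-1}$, respectively, are continuous. Both $X'\cap\theta^{-1}(Y')$ and its image $Y'\cap\theta(X')$ are invariant, comeagre and $G_\delta$.
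\end{proof}

\subsection{Finitary structures}

Given $\bA$, write $a\equiv b$ if $a=b$ or the transposition $(a\,b)$ is an automorphism of $\bA$. This is an equivalence relation. Since $\aut(\bA)$ is closed, $\bA$ is finitary exactly when $\equiv$ has a cofinite class. In that case we call the complement of this class the \tb{core} of $\bA$. The core is a Borel, $\Si$-equivariant function of $\bA$, and it is empty exactly when $\bA$ is definable from equality. Every copy of a finitary structure is its image under a finitely supported permutation.

We let $\NF\subseteq\Mod_\LL$ be the Borel class of structures that are not finitary. Thus $\bA\in\NF$ if and only if every cofinite set contains two points whose transposition is not an automorphism of $\bA$.

\subsection{Proper permutation groups}

Call $\Gamma\le\Si$ \tb{proper} if it is infinite and its point stabilizers are finite. Regular groups are proper. If $\Gamma$ is proper and $F,F'\subseteq\N$ are finite, then $\gamma F\cap F'=\emptyset$ for all but finitely many $\gamma\in\Gamma$. Also, every $\gamma\ne1$ in $\Gamma$ moves infinitely many points, since otherwise infinitely many distinct conjugates of $\gamma$ would fix $0$.

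A proper group is countable and discrete. So the coset space
\[T_\Gamma=\Si/\Gamma\]
is a Polish $\Si$-space, and $\Si\to T_\Gamma$ is a local homeomorphism. In particular, a subset of $T_\Gamma$ is Borel, or meagre, if and only if its preimage is.

\begin{lem}\label{lem:free}
Let $\Gamma$ be proper and $\bA\in\NF$. Then $\stab_\Gamma(e^{-1}\bA)$ is trivial for the generic $e\in\Si$.
\end{lem}

\begin{proof}
Fix $\gamma\neq1$. We show that the open set $U=\{e:e\gamma e^{-1}\notin\aut(\bA)\}$ contains an extension of any finite partial injection $p$. Choose $a,b\notin\ran(p)$ such that $\sigma=(a\,b)$ changes the truth value in $\bA$ of some $R(\bar u)$. Choose distinct $a',b'$ outside $\ran(p)\cup\bar u\cup\{a,b\}$, so that $(a\,b)(a'\,b')\notin\aut(\bA)$. There are $i,j$ such that $i,j,\gamma i,\gamma j$ are distinct and lie outside $\dom(p)$. Let $e\supseteq p$ send these points to $a,b,a',b'$, and put $g=e\gamma e^{-1}$. Then $(\sigma g\sigma^{-1})g^{-1}=(a\,b)(a'\,b')$, so one of $e,\sigma e$ lies in $U$. Both extend $p$.
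\end{proof}

\section{General results}

\subsection{The isomorphism theorem}\label{sec:iso}

We compare two groups over one structure at a time, uniformly in the structure.

\begin{defn}
For Polish $\Si$-spaces $P,Q$, write $P\approx Q$ if there are $\Si$-invariant Borel sets $D\subseteq\NF\times P$, $D'\subseteq\NF\times Q$ and an $\Si$-equivariant Borel bijection
\[D\to D',\qquad(\bA,p)\mapsto(\bA,\phi_\bA(p)),\]
such that for every $\bA\in\NF$ the sections $D_\bA,D'_\bA$ are comeagre and $\phi_\bA:D_\bA\to D'_\bA$ is a homeomorphism.
\end{defn}

A homeomorphism between comeagre sets preserves meagreness. So we may shrink either $D$ or $D'$ to any invariant Borel subset with comeagre sections, shrinking the other accordingly. It follows that $\approx$ is an equivalence relation.

\begin{thm}\label{thm:cosets}
If $\Gamma,\Lambda\le\Si$ are proper, then $T_\Gamma\approx T_\Lambda$.
\end{thm}

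As in Pe\l czy\'nski's decomposition method, we show that each side absorbs the other. Fix a proper group $\Gamma$. Let $\Omega=2^{\Gamma\times\N}$ be the space of subsets of $\Gamma\times\N$, with $\Gamma$ translating the first coordinate on the left. It is a compact group under symmetric difference, which we write as $+$.

The first ingredient says that the generic copy of a structure stores a point of $\Omega$, which can be overwritten at will by relabelling the structure.

\begin{prop}\label{prop:split}
There are a $\Gamma$-invariant Borel set $Z\subseteq\NF$, a Borel map $c:Z\to\Omega$, and group homomorphisms $s_\bB:\Omega\to\Si$ for $\bB\in Z$, with $s_\bB(\omega)$ Borel in $(\bB,\omega)$, such that:
\begin{enumerate}
\item[(a)] if $\bB\in Z$ and $\bB'=s_\bB(\omega)\bB$, then $\bB'\in Z$, $s_{\bB'}=s_\bB$ and $c(\bB')=c(\bB)+\omega$;
\item[(b)] $c(\gamma\bB)=\gamma c(\bB)$ and $s_{\gamma\bB}(\gamma\omega)=\gamma s_\bB(\omega)\gamma^{-1}$ for $\gamma\in\Gamma$;
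\item[(c)] for each $\bA\in\NF$, the set $G_\bA=\{e\in\Si:e^{-1}\bA\in Z\}$ is comeagre, and $c(e^{-1}\bA)$ and $s_{e^{-1}\bA}(\omega)$ are continuous functions of $(e,\omega)\in G_\bA\times\Omega$.
\end{enumerate}
\end{prop}

The second says that a point of $\Omega$ can in turn store a coset of $\Lambda$.

\begin{prop}\label{prop:coset}
For every proper $\Lambda$, the $\Gamma$-spaces $\Omega$ and $\Omega\times T_\Lambda$ are generically conjugate.
\end{prop}

We prove these in the next two subsections. They are combined as follows.

\begin{lem}\label{lem:absorb}
Let $P$ be a Polish $\Si$-space such that $\Omega$ and $\Omega\times P$ are generically conjugate as $\Gamma$-spaces. Then $T_\Gamma\approx T_\Gamma\times P$.
\end{lem}

\begin{proof}
Let $\Psi=(\Psi_1,\Psi_2):\Omega'\to\Omega''$ be a $\Gamma$-equivariant homeomorphism between invariant dense $G_\delta$ sets $\Omega'\subseteq\Omega$ and $\Omega''\subseteq\Omega\times P$. Fix $\bA\in\NF$ and let $G^0_\bA=\{e\in G_\bA:c(e^{-1}\bA)=\emptyset\}$. Each $s_\bB(\omega)$ is its own inverse. So by (a) and (c), the map
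\begin{equation}\label{eq:coords}
G_\bA^0\times\Omega\to G_\bA,\qquad(e_0,\omega)\mapsto e_0\,s_{e_0^{-1}\bA}(\omega)
\end{equation}
is a homeomorphism. Its inverse sends $e$ to $(e\,s_\bB(\omega),\omega)$, where $\bB=e^{-1}\bA$ and $\omega=c(\bB)$. In this notation, when $\omega\in\Omega'$ we put
\[\tilde\phi_\bA(e)=(e',\,e'\Psi_2(\omega)),\qquad\text{where }e'=e\,s_\bB(\omega+\Psi_1(\omega)).\]
In the coordinates \eqref{eq:coords}, this is $\mathrm{id}\times\Psi$ followed by the homeomorphism $(e',p)\mapsto(e',e'p)$. Hence $\tilde\phi_\bA$ is a homeomorphism from a dense $G_\delta$ subset of $G_\bA$ onto
\[\{(e',p)\in G_\bA\times P:(c(e'^{-1}\bA),e'^{-1}p)\in\Omega''\},\]
which is a dense $G_\delta$ subset of $G_\bA\times P$. Its domain and range are thus comeagre in $\Si$ and $\Si\times P$.

Replacing $e$ by $e\gamma$, for $\gamma\in\Gamma$, replaces $\bB,\omega,e'$ by $\gamma^{-1}\bB,\gamma^{-1}\omega,e'\gamma$, by (b), and leaves $e'\Psi_2(\omega)$ unchanged. So $\tilde\phi_\bA$ descends to a homeomorphism $\phi_\bA$ between comeagre subsets of $T_\Gamma$ and $T_\Gamma\times P$. Replacing $(\bA,e)$ by $(g\bA,ge)$, for $g\in\Si$, leaves $\bB$ unchanged, which gives $\Si$-equivariance. All the formulas are Borel jointly in their arguments.
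\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cosets}]
Proposition~\ref{prop:coset} and Lemma~\ref{lem:absorb} give $T_\Gamma\approx T_\Gamma\times T_\Lambda$. Exchanging the two groups gives $T_\Lambda\approx T_\Gamma\times T_\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma,\Lambda$ be regular, and let $\phi:D\to D'$ witness $T_\Gamma\approx T_\Lambda$. Put
\[X=\{\bA:(\bA,\Gamma)\in D\},\qquad Y=\{\bA:(\bA,\Lambda)\in D'\}.\]
These Borel sets are invariant under $\Gamma$ and $\Lambda$ respectively. By Lemma~\ref{lem:free} we may shrink $D,D'$ so that both actions are free. Since $e^{-1}\bA\in X$ if and only if $e\Gamma\in D_\bA$, the set $X\cap\K$ is comeagre in $\K$ by \eqref{eq:KU}. The same holds for $Y$.

For $\bA\in X$, let $g_\bA$ be the unique member of the coset $\phi_\bA(\Gamma)$ that fixes $0$, and put $\theta(\bA)=g_\bA^{-1}\bA$. By equivariance, $\phi_{\theta(\bA)}(g_\bA^{-1}\Gamma)=\Lambda$. So $\theta(\bA)\in Y$, and the same recipe applied to $\phi^{-1}$ sends $\theta(\bA)$ back to $\bA$. By symmetry, $\theta:X\to Y$ is a Borel bijection. It preserves isomorphism types, so it maps $X\cap\K$ onto $Y\cap\K$.

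Given $\gamma\in\Gamma$, let $\lambda\in\Lambda$ be determined by $\lambda(0)=g_\bA^{-1}\gamma(0)$. As $\phi_{\gamma^{-1}\bA}(\Gamma)=\gamma^{-1}g_\bA\Lambda$, we have $g_{\gamma^{-1}\bA}=\gamma^{-1}g_\bA\lambda$, and so
\[\theta(\gamma^{-1}\bA)=\lambda^{-1}\theta(\bA).\]
Thus $\theta$ maps $\Gamma\cdot\bA$ onto $\Lambda\cdot\theta(\bA)$. If we identify these orbits with $\N$ through $\gamma(0)\mapsto\gamma^{-1}\bA$ and $\lambda(0)\mapsto\lambda^{-1}\theta(\bA)$, then $\theta$ becomes the isomorphism $g_\bA^{-1}:\bA\to\theta(\bA)$. Hence $\theta$ preserves the canonical structurings.

If $\phi_\bA(e\Gamma)=g\Lambda$, then $\theta(e^{-1}\bA)\in\Lambda\cdot g^{-1}\bA$. So for an invariant Borel set $W\subseteq X\cap\K$, the homeomorphism $\phi_\bA$ maps $\{e\Gamma:e^{-1}\bA\in W\}$ onto $\{g\Lambda:g^{-1}\bA\in\theta(W)\}$. By \eqref{eq:KU}, $W$ is meagre in $\K$ if and only if $\theta(W)$ is. Now Lemma~\ref{lem:homeo} gives the required homeomorphism. The assertion about expansions is a case of Corollary~\ref{cor:independent} below.
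\end{proof}

\subsection{Splitting off a shift}

Here we prove Proposition~\ref{prop:split}. The idea is to find infinitely many places at which a few points can be swapped with a visible effect, in such a way that the swaps neither create nor destroy such places. This is the marker method of symbolic dynamics, which goes back to \cite{Hedlund}. Barbieri, Carrasco-Vargas and Rivera-Burgos \cite{BCR} prove a marker lemma for strongly irreducible subshifts on arbitrary infinite groups. We need the following variant, in which only pairwise disjoint tuples are constrained. It is proved in Appendix~\ref{app}. There and in this subsection, a \tb{$k$-tuple} has $k$ distinct entries.

\begin{lem}[Markers]\label{lem:markers}
Let $\Gamma$ be proper, let $k\ge1$, and let $F_0\subseteq\N$ be finite. There is a finite family $\UU=\UU_0\sqcup\UU_1$ of $k$-tuples, disjoint from each other and from $F_0$, with the following property. If $F$ is the union of $F_0$ and these tuples, then for all $\gamma\in\Gamma\setminus\{1\}$,
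\[\gamma F_0\cap F\neq\emptyset\implies\gamma\,\UU_0\cap\UU_1\ne\emptyset.\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
A \tb{literal} is a formula $\varphi(x_1,\dots,x_k)$ of the form $R(x_{i_1},\dots,x_{i_n})$ or $\lnot R(x_{i_1},\dots,x_{i_n})$. Fix an enumeration of the literals. Call $\varphi$ \tb{abundant} in $\bA$ if every cofinite set contains a $k$-tuple satisfying it. Let $\NF_\varphi$ be the set of $\bA\in\NF$ for which $\varphi$ is the first literal such that both $\varphi$ and $\lnot\varphi$ are abundant. Let $\NF_*$ be the rest of $\NF$. This partitions $\NF$ into countably many Borel classes, and it is enough to treat each class separately.

In both cases we use involutions $\tau_m\in\Si$, indexed by a countable set. To $\bB$ we attach sets of indices $J(\bB)\subseteq M(\bB)$ such that the $\tau_m$ with $m\in M(\bB)$ have disjoint finite supports. Writing $\tau_K=\prod_{m\in K}\tau_m$, we shall have
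\begin{equation}\label{eq:switch}
M(\tau_K\bB)=M(\bB),\qquad J(\tau_K\bB)=J(\bB)\mathbin{\triangle}K\qquad\text{for all }K\subseteq M(\bB).
\end{equation}
Given a bijection $h_M:\Gamma\times\N\to M$ that depends only on $M=M(\bB)$, we then put
\begin{equation}\label{eq:cs}
c(\bB)=h_M^{-1}(J(\bB)),\qquad s_\bB(\omega)=\tau_{h_M(\omega)}.
\end{equation}
The identities in (a) follow at once from \eqref{eq:switch}.

\medskip\noindent\emph{Case 1: the class $\NF_\varphi$.} Fix disjoint $k$-tuples $\bar a,\bar b$. Let $F_0$ be their union, and let $\tau$ exchange them coordinatewise and fix everything else. Take $\UU_0,\UU_1,F$ from Lemma~\ref{lem:markers}. Let $M(\bB)$ be the set of $m\in\Gamma$ such that, in $\bB$,
\begin{itemize}
\item $\varphi(m\bar u)$ fails for all $\bar u\in\UU_0$ and holds for all $\bar u\in\UU_1$, and
\item exactly one of $\varphi(m\bar a)$, $\varphi(m\bar b)$ holds.
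\end{itemize}
Put $J(\bB)=\{m\in M(\bB):\bB\models\varphi(m\bar a)\}$ and $\tau_m=m\tau m^{-1}$, so that $\tau_m$ has support $mF_0$.

If $m,m'\in M(\bB)$ are distinct, then $m'F_0\cap mF=\emptyset$. Otherwise Lemma~\ref{lem:markers}, applied to $m^{-1}m'$, gives $\bar u\in\UU_0$ and $\bar v\in\UU_1$ with $m'\bar u=m\bar v$, and this tuple satisfies both $\lnot\varphi$ and $\varphi$. So the supports are disjoint. Moreover, for $K\subseteq M(\bB)$ and $m\in M(\bB)$, the permutation $\tau_K$ agrees on $mF$ with $\tau_m$ if $m\in K$, and with the identity otherwise. Hence $M(\bB)\subseteq M(\tau_K\bB)$, and for $m\in M(\bB)$ the truth value of $\varphi(m\bar a)$ changes exactly when $m\in K$. The same argument applied to $\tau_K\bB$ and $K$ gives the reverse inclusion. This proves \eqref{eq:switch}.

We next construct $h_M$. Choose $g_0=1,g_1,g_2,\dots\in\Gamma$ with the sets $g_iF$ pairwise disjoint. Then choose $t_n\in\Gamma$ with
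\[t_n(g_0F\cup\dots\cup g_nF)\cap\{0,\dots,n\}=\emptyset.\]
For $M\subseteq\Gamma$ and $m,\gamma\in\Gamma$, let
\begin{align*}
\ell_M(m)&=\min\{n\ge1:mg_n\in M\},\\
N_M(\gamma)&=\{n\geq1:\gamma t_n\in M\text{ and }\ell_M(\gamma t_n)=n\}.
\end{align*}
Call $M$ \tb{rich} if $\ell_M$ is defined everywhere and every $N_M(\gamma)$ is infinite. For rich $M$, let $h_M(\gamma,j)=\gamma t_n$, where $n$ is the $j$-th element of $N_M(\gamma)$. This is a bijection onto $M$, because $m\in M$ arises exactly from $n=\ell_M(m)$ and $\gamma=mt_n^{-1}$. Also $h_{\delta M}(\delta\gamma,j)=\delta h_M(\gamma,j)$ for $\delta\in\Gamma$.

Let $Z$ be the set of $\bB\in\NF_\varphi$ with $M(\bB)$ rich, and define $c,s$ by \eqref{eq:cs}. Then (a) holds, and (b) holds because $M$ and $J$ are $\Gamma$-equivariant. The maps $M,J$ are continuous, each equation $h_M(\gamma,j)=m$ is an open condition on rich $M$, and each point of $\N$ lies in only finitely many sets $mF_0$. So $c$ and $s$ are continuous.

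It remains to show that $M=M(e^{-1}\bA)$ is rich for the generic $e$, when $\bA\in\NF_\varphi$. Let $p$ be a finite partial injection. If $mF\cap\dom(p)=\emptyset$, then by abundance we can extend $p$ to $\dom(p)\cup mF$ so that $m\in M$ for every $e$ extending the result. We can equally arrange $m\notin M$. For fixed $m$ and large $n$, the set $mg_nF$ misses $\dom(p)$, so we can arrange $mg_n\in M$. For fixed $\gamma$ and large $n$, the sets $\gamma t_ng_iF$ with $i\le n$ are pairwise disjoint and miss $\dom(p)$, so we can arrange $n\in N_M(\gamma)$. Thus richness holds on a countable intersection of dense open sets, and (c) is proved.

\medskip\noindent\emph{Case 2: the class $\NF_*$.} Here we first find a transversal for the $\Gamma$-action that is insensitive to distant swaps.

\begin{claim}
There are Borel sets $Y_n$, each invariant under the pointwise stabilizer in $\Si$ of some finite set, such that the sets $\gamma Y_n$, for $\gamma\in\Gamma$ and $n\in\N$, partition $\{\bB\in\NF_*:\stab_\Gamma(\bB)=1\}$.
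\end{claim}

\begin{proof}
A structure $\bB\in\NF_*$ is not definable from equality. So some literal holds of one $k$-tuple and fails of another, and either it or its negation is not abundant. Take the first literal $\psi(x_1,\dots,x_k)$ that holds of some $k$-tuple but is not abundant. Let $d\ge1$ be the least size of a set meeting every $k$-tuple that satisfies $\psi$. There are at most $k^d$ such sets of size $d$. Indeed, assign to each set of size less than $d$ a satisfying tuple disjoint from it; then each of our sets can be built in $d$ steps, each of which adds an entry of the assigned tuple. Let $C(\bB)$ be the union of these sets. It is finite and non-empty, and $\bB\mapsto C(\bB)$ is Borel and $\Si$-equivariant.

Consider the sets $V=\{\bB\in\NF_*\cap O:C(\bB)=C\}$, where $O\subseteq\Mod_\LL$ is clopen and $C$ is finite and non-empty. Enumerate as $V_0,V_1,\dots$ those with $\gamma V\cap V=\emptyset$ for all $\gamma\in\Gamma\setminus\{1\}$. Each $\bB$ with trivial stabilizer lies in one of them, since only finitely many $\gamma$ preserve $C(\bB)$. Let $Y_n=V_n\setminus\bigcup_{i<n}\Gamma V_i$. Comparing the values of $C$, we see that only finitely many translates of $V_i$ meet $V_n$. So $Y_n$ is a finite Boolean combination of sets of the form $V$, and each of these is invariant under the pointwise stabilizer of a finite set.
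\end{proof}

Let $\tau_j$ be the transposition $(2j\ \,2j+1)$. Let $\bB|j$ be the restriction of $\bB$ to $\{0,\dots,2j+1\}$ and to the first $j$ relation symbols. Call $j$ \tb{active} for $\bB$ if $\tau_j(\bB|j)\ne\bB|j$.

Fix $n$, and choose $r$ such that $Y_n$ is invariant under all permutations fixing $0,\dots,2r-1$. For $\bB\in Y_n$, let $M(\bB)$ be the set of active $j\ge r$. For $K\subseteq M(\bB)$ we have $\tau_K\bB\in Y_n$ and
\[(\tau_K\bB)|j=\tau_{K\cap\{0,\dots,j\}}(\bB|j).\]
As the $\tau_j$ commute, it follows that $M(\tau_K\bB)=M(\bB)$.

Fix a linear order $\prec$ on the finite structures of the form $\bB|j$. Call $\bB$ \tb{normal} if $\bB|j\prec\tau_j(\bB|j)$ for all $j\in M(\bB)$. There is a unique $J\subseteq M(\bB)$ such that $\tau_J\bB$ is normal: once $J$ is chosen below $j\in M(\bB)$, the requirement at $j$ decides whether $j\in J$. Call this set $J(\bB)$. Its uniqueness gives \eqref{eq:switch}, and $M,J$ are continuous on $Y_n$.

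Let $Z_n=\{\bB\in Y_n:M(\bB)\text{ is infinite}\}$. Let $h_M$ be a fixed bijection $\Gamma\times\N\to\N$ followed by the increasing enumeration of $M$. Define $c,s$ on $Z_n$ by \eqref{eq:cs}, and extend them by (b) to the disjoint union $Z=\bigcup_{\gamma,n}\gamma Z_n$. Then (a) and (b) hold, and $c,s$ are continuous on each $\gamma Z_n$. Each $\gamma Y_n$ is invariant under an open subgroup of $\Si$, so each set $\{e:e^{-1}\bA\in\gamma Y_n\}$ is open. This gives the continuity in (c).

Finally, let $\bA\in\NF_*$ and let $p$ be a finite partial injection. Choose $a,b\notin\ran(p)$ such that $(a\,b)$ changes the truth value in $\bA$ of some $R(\bar u)$. Extend $p$ by adding to its range the entries of $\bar u$ other than $a,b$. For large $j$, the further assignments $2j\mapsto a$ and $2j+1\mapsto b$ make $j$ active for $e^{-1}\bA$, for every $e$ extending the result. So for the generic $e$, infinitely many $j$ are active for $e^{-1}\bA$, and likewise for each $(e\gamma)^{-1}\bA$ with $\gamma\in\Gamma$. Together with Lemma~\ref{lem:free}, this shows that $G_\bA$ is comeagre.
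\end{proof}

\subsection{Absorbing a coset space}\label{sec:coset}

Wolman's proof of Theorem~\ref{thm:wolman} builds a $\Lambda$-action by merging finite pieces along a hyperfinite exhaustion. We use the same idea, but read each merging decision from a separate coordinate of a shift. This makes the construction invertible.

Let $\Xi=\N^{\Gamma\times\N}$, with the shift action of $\Gamma$. The space $2^\N\times\N^\N$ is homeomorphic to a dense $G_\delta$ subset of $2^\N$. Applying this in each coordinate $\gamma$ shows that
\begin{equation}\label{eq:xi}
\Omega\text{ and }\Omega\times\Xi\text{ are generically conjugate.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:coset}]
For finite non-empty $C\subseteq\N$, let $I(C)$ be the countable discrete set of injections $C\to\N$ modulo composition on the left with $\Lambda$. Let $I$ be the inverse limit of the $I(C)$ under restriction. It is a Polish space, on which $\gamma\in\Gamma$ acts by precomposition with $\gamma^{-1}$.

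The map $g\Lambda\mapsto(\Lambda g^{-1}\res C)_C$ from $T_\Lambda$ to $I$ is equivariant and has dense image. It is injective: if $g\Lambda$ and $h\Lambda$ have the same image, then the sets $\{\lambda\in\Lambda:\lambda g^{-1}\res C=h^{-1}\res C\}$ are finite, non-empty and decreasing in $C$, so they have a common element. The basic open sets of $I$ pull back to a basis of $T_\Lambda$. We may therefore regard $T_\Lambda$ as an invariant dense $G_\delta$ subset of $I$. By \eqref{eq:xi}, it is enough to show that $\Omega\times\Xi$ and $\Omega\times\Xi\times I$ are generically conjugate.

Every countable Borel equivalence relation on a Polish space is hyperfinite on an invariant comeagre Borel set \cite[Theorem~12.1]{KM}. So fix an invariant dense $G_\delta$ set $X\subseteq\Omega$ on which $\Gamma$ acts freely, and finite Borel equivalence relations $E_0\subseteq E_1\subseteq\cdots$ on $X$ whose union is the orbit equivalence relation. Fix also a Borel linear order on $X$.

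For $i\in\N$, let $o(i)$ be the least point of the orbit $\Gamma i$. For $x\in X$, let $\rho_x(i)$ be the element $\gamma$ that minimizes $\gamma^{-1}x$, among the finitely many with $\gamma\,o(i)=i$. Then $\rho_{\gamma x}(\gamma i)=\gamma\rho_x(i)$. By freeness, the map
\[i\mapsto(\rho_x(i)^{-1}x,\,o(i))\in X\times\N\]
is injective. Pull back the lexicographic order along it to get a linear order $<_x$ on $\N$. Define
\[i\sim^x_nj\iff i=j\ \text{ or }\ \big(o(i),o(j)<n\text{ and }\rho_x(i)^{-1}x\mathrel{E_n}\rho_x(j)^{-1}x\big).\]
These equivalence relations have finite classes, start with equality, and increase to $\N^2$. A \tb{cell} is a pair $(C,n)$ where $C$ is a $\sim^x_n$-class. Its \tb{address} is $(\rho_x(i),\langle o(i),n\rangle)\in\Gamma\times\N$, where $i$ is the $<_x$-least point of $C$ and $\langle\cdot,\cdot\rangle$ is a pairing function. Distinct cells have distinct addresses. All these objects are Borel and equivariant in $x$.

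Given $(x,y)\in X\times\Xi$, we define $y'\in\Xi$ and elements $u_{C,n}\in I(C)$ for all cells, by recursion on $n$. Let $K$ be the set of elements of $I(C)$ that restrict to $u_{C',n-1}$ for every cell $(C',n-1)$ with $C'\subseteq C$. For $n=0$ this means $K=I(C)$. The set $K$ is non-empty, because $\Lambda$ is proper and so the $u_{C',n-1}$ have representatives with disjoint ranges. Use $<_x$ to identify $C$ with $\{0,\dots,|C|-1\}$. Only countably many sets $K$ arise in this way, and for each we fix in advance a bijection $\beta_K:\N\to\N\times K$. If $\alpha$ is the address of $(C,n)$, we put
\[(y'(\alpha),u_{C,n})=\beta_K(y(\alpha)).\]
If $\alpha$ is not an address, we put $y'(\alpha)=y(\alpha)$. The $u_{C,n}$ are coherent and every finite set lies in a cell, so they determine a point $u\in I$.

Conversely, any $u\in I$ determines the $u_{C,n}$ and the sets $K$, and then any $y'\in\Xi$ determines a unique $y$ through the maps $\beta_K^{-1}$. For fixed $x$, in either direction, each output coordinate depends on finitely many input coordinates. So $y\mapsto(y',u)$ is a homeomorphism $\Xi\to\Xi\times I$. Thus $(x,y)\mapsto(x,y',u)$ is an equivariant Borel bijection $X\times\Xi\to X\times\Xi\times I$. By the Kuratowski--Ulam Theorem it preserves meagreness of Borel sets in both directions, and Lemma~\ref{lem:homeo} completes the proof.
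\end{proof}

\subsection{Generic equivariant expansions}\label{sec:expansions}

Fix an expansion problem $(\K,\K^*)$, with no further assumption on $\K$. Let $H\le\Si$, and let $P$ be a Polish $\Si$-space. Call the problem \tb{$H$-solvable over $P$} if there is an $H$-equivariant Borel map $f:W\to\K^*$ such that each $f(\bA,p)$ expands $\bA$, where $W$ is an $H$-invariant Borel subset of $(\K\cap\NF)\times P$ whose relative complement is meagre in $\K\times P$. When $P$ is a point we just say \tb{$H$-solvable}. Note that this notion ignores the finitary structures.

\begin{lem}\label{lem:transfer}
\begin{enumerate}
\item If $P\approx Q$, then $\Si$-solvability over $P$ and over $Q$ are equivalent.
\item If $\Gamma$ is proper, then $\Gamma$-solvability over $P$ is equivalent to $\Si$-solvability over $T_\Gamma\times P$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), compose with the bijection witnessing $P\approx Q$ and apply the Kuratowski--Ulam Theorem. For (2), the formulas
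\[\hat f(\bA,e\Gamma,p)=e\,f(e^{-1}\bA,e^{-1}p),\qquad f(\bA,p)=\hat f(\bA,\Gamma,p)\]
match the $\Gamma$-equivariant partial Borel maps $f$ with the $\Si$-equivariant ones $\hat f$. By \eqref{eq:KU}, the conditions on their domains correspond.
\end{proof}

Combining this with Theorem~\ref{thm:cosets}, we obtain:

\begin{cor}\label{cor:independent}
An expansion problem is $\Gamma$-solvable either for all proper $\Gamma$ or for none. In particular, if the generic element of $\K$ is not finitary, then $\K$ admits $\Gamma$-equivariant expansions to $\K^*$ generically either for all proper $\Gamma$ or for none.
\end{cor}

We say \tb{solvable on $\NF$} for this common condition. Any dependence on the group now comes from the stabilizers of finitary structures.

\begin{thm}\label{thm:classification}
Let $\Gamma$ be regular. Then $\K$ admits $\Gamma$-equivariant expansions to $\K^*$ generically if and only if the problem is solvable on $\NF$ and the following holds for the generic $\bA\in\K$:
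\begin{enumerate}
\item[$(*)_\Gamma$] if $\bA$ is finitary, then it has an expansion in $\K^*$ that is fixed by $\stab_\Gamma(\bA)$.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity is clear. For sufficiency we need only define the expansion on $\K\setminus\NF$, modulo a meagre subset of $\K$.

There is a Borel map $r:\K\setminus\NF\to\Gamma$ such that $\bA_0=r(\bA)^{-1}\bA$ depends only on the $\Gamma$-orbit of $\bA$. Indeed, if the core is empty then the orbit is a single point. Otherwise the members of the orbit whose core contains $0$ form a finite non-empty set, and we let $\bA_0$ be the least of them in a fixed Borel linear order.

By Jankov--von Neumann uniformization \cite[18.1]{CDST}, there is a $\sigma(\bm\Sigma^1_1)$-measurable map $v$ choosing a $\stab_\Gamma(\bA)$-fixed expansion in $\K^*$ for each $\bA\in\K$ that has one. Put $f(\bA)=r(\bA)\,v(\bA_0)$. This is defined for all finitary $\bA$ satisfying $(*)_\Gamma$. It is equivariant, because $r(\gamma\bA)^{-1}\gamma\,r(\bA)$ fixes $\bA_0$. It is $\sigma(\bm\Sigma^1_1)$-measurable, hence Baire measurable on $\K$, hence Borel after an invariant meagre set is removed.
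\end{proof}

\begin{lem}\label{lem:finite}
Let $\Gamma$ be regular, and suppose that $(*)_\Gamma$ holds generically in $\K$. Then the generic $\bA\in\K$ has the following property. If $\bA$ is finitary, and $\Delta\le\aut(\bA)$ is a finite group that acts freely on $\N$ and embeds into $\Gamma$, then $\Delta$ fixes some expansion of $\bA$ in $\K^*$.
\end{lem}

\begin{proof}
There are countably many finitely supported permutations, so for the generic $\bA$, every copy of $\bA$ satisfies $(*)_\Gamma$. Any two free actions of a finite group on $\N$ are conjugate, so $e\Delta e^{-1}\le\Gamma$ for some $e\in\Si$. Then $e\Delta e^{-1}\le\stab_\Gamma(e\bA)$. Apply $e^{-1}$ to the expansion of $e\bA$ given by $(*)_\Gamma$.
\end{proof}

Note that if $\Gamma$ is regular and $\bA$ is finitary with non-empty core, then $\stab_\Gamma(\bA)$ acts freely on the core and is therefore finite.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
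$(1)\implies(2)$: By Theorem~\ref{thm:classification}, it is enough to pass from $(*)_\Gamma$ to $(*)_\Lambda$. For the generic $\bA$, if $\bA$ is finitary then its core is non-empty. So $\stab_\Lambda(\bA)$ is finite, and Lemma~\ref{lem:finite} applies to it.

$(2)\implies(1)$: This follows from Proposition~\ref{prop:finite} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
$(2)\implies(1)$: Let $\bA$ be finitary with no fixed-point-free automorphism of prime order. Its core is non-empty. So for regular $\Gamma$, the group $\stab_\Gamma(\bA)$ is finite and has no element of prime order, which makes it trivial. For the generic $\bA$, then, $(*)_\Gamma$ does not depend on $\Gamma$. Apply Theorem~\ref{thm:classification}.

$(1)\implies(2)$: Let $\K^*$ consist of all expansions of members of $\K$ by a linear order. The usual order gives a $\Z$-equivariant expansion. By (1), there are $\mathbb{Q}/\Z$-equivariant expansions generically. Every group of prime order embeds into $\mathbb{Q}/\Z$, and no permutation of prime order preserves a linear order. So (2) follows from Lemma~\ref{lem:finite}.
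\end{proof}

\subsection{A combinatorial criterion}\label{sec:criterion}

A \tb{condition} $q$ consists of a finite non-empty set $\dom(q)\subseteq\N$ and a finite set of sentences $R(\bar u)$ or $\lnot R(\bar u)$, with $R\in\LL^*$ and the entries of $\bar u$ in $\dom(q)$. A condition \tb{extends} another if it contains its domain and its sentences. We write $[q]\subseteq\Mod_{\LL^*}$ for the set of structures satisfying $q$, and $[q]_\LL\subseteq\Mod_\LL$ for the set of structures satisfying its $\LL$-sentences.

\begin{defn}
A \tb{gluing family} for $(\K,\K^*)$ is an $\Si$-invariant set $\PP$ of conditions with the following property. Suppose that
\begin{itemize}
\item $q_1,\dots,q_m\in\PP$ have pairwise disjoint domains, where $m\ge0$;
\item $V$ is a non-empty open subset of $\K$ contained in every $[q_i]_\LL$; and
\item $\OO$ is a cover of $\K^*$ by open subsets of $\Mod_{\LL^*}$.
\end{itemize}
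Then some $q\in\PP$ extends all the $q_i$ and satisfies $[q]_\LL\cap V\ne\emptyset$ and $\emptyset\ne[q]\subseteq O$ for some $O\in\OO$.
\end{defn}

In Bernshteyn's join property \cite{Ber}, the partial solutions are far apart in the acting group. Here they are only disjoint, and so the group plays no role.

\begin{thm}\label{thm:criterion}
Let $\K,\K^*$ be $G_\delta$ classes such that the generic element of $\K$ is not finitary, and let $\Gamma$ be proper. Then $\K$ admits $\Gamma$-equivariant expansions to $\K^*$ generically if and only if $(\K,\K^*)$ has a gluing family.
\end{thm}

\begin{proof}
$(\Longrightarrow)$ Let $f$ be an equivariant expansion map that is continuous on an invariant dense $G_\delta$ set $X\subseteq\K$. Let $\PP_0$ be the $\Gamma$-invariant set of conditions $p$ with $f(X\cap[p]_\LL)\subseteq[p]$, and let $\PP=\Si\cdot\PP_0$.

Take $q_i,V,\OO$ as in the definition. Each $q_i$ is a copy of some $p_i\in\PP_0$. Translating by elements of $\Gamma$, we may assume that the $p_i$ have disjoint domains. Then a single $e\in\Si$ satisfies $q_i=ep_i$ for all $i$. Pick $\bA\in X\cap e^{-1}V$, and $O\in\OO$ containing $ef(\bA)$. Since $f(\bA)\in[p_i]$ for all $i$, some condition $p$ extends all the $p_i$ and satisfies $f(\bA)\in[p]\subseteq e^{-1}O$. By continuity, we can add to $p$ finitely many $\LL$-sentences true in $\bA$ so that $p\in\PP_0$. Then $q=ep$ is as required.

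$(\Longleftarrow)$ By Corollary~\ref{cor:independent} we may take $\Gamma$ to be regular. Then $\Xi=\N^{\Gamma\times\N}$ is an $\Si$-space, and $T_\Gamma\approx T_\Gamma\times\Xi$ by \eqref{eq:xi} and Lemma~\ref{lem:absorb}. By Lemma~\ref{lem:transfer}, it suffices to show that the problem is $\Gamma$-solvable over $\Xi$.

We may assume that $\K\neq\emptyset$. Enumerate the gluing family as $\PP=\{p_1,p_2,\dots\}$, and let $(\bA,y)\in\K\times\Xi$. In round $n$, the point $\gamma$ \tb{abstains} if $y(\gamma,n)=0$, and otherwise \tb{votes} for $\gamma p_{y(\gamma,n)}$. Recursively, a condition $q$ is \tb{elected} in round $n$ if
\begin{itemize}
\item $[q]\ne\emptyset$ and $\bA\in[q]_\LL$;
\item every point of $\dom(q)$ votes for $q$ in round $n$; and
\item $q$ extends every condition elected in an earlier round whose domain meets $\dom(q)$.
\end{itemize}
This rule is Borel and equivariant. If the domains of two elected conditions meet, then one of them extends the other. So the union of all elected conditions is consistent.

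\begin{claim}
For each open cover $\OO$ of $\K^*$ and the generic $(\bA,y)$, some elected $q$ has $[q]$ contained in a member of $\OO$.
\end{claim}

\begin{proof}
We show that this holds on a non-empty open subset of any basic open set. Let the latter be given by a non-empty open $V\subseteq\K$ and by the votes of a finite set $F$ before round $n$. Let $\mathcal Q$ be the finite set of conditions receiving these votes, and let $F'$ be the union of $F$ and their domains. Make the points of $F'\setminus F$ abstain before round $n$. Shrink $V$ so that, for each $p\in\mathcal Q$, it is contained in $[p]_\LL$ or disjoint from it.

Any condition that is elected before round $n$ and whose domain meets $F'$ now belongs to $\mathcal Q$. By induction on the round, the collection of these conditions is the same throughout our open set. Its maximal members $q_1,\dots,q_m$ have disjoint domains, and $V\subseteq[q_i]_\LL$. Let $q$ be given by the definition of a gluing family. Replace $V$ by $V\cap[q]_\LL$, make the points of $\dom(q)\setminus F'$ abstain before round $n$, and make all points of $\dom(q)$ vote for $q$ in round $n$. The last step is possible because $\PP$ is $\Gamma$-invariant. On the resulting open set, $q$ is elected in round $n$.
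\end{proof}

Write $\K^*=\bigcap_jU_j$ with $U_j$ open. For each $j$, apply the claim to the family of open subsets of $U_j$ on which the first $j$ atomic sentences $R(\bar u)$, in some enumeration, have constant truth values. It follows that for the generic $(\bA,y)$, the union of the elected conditions is the full diagram of a structure in $\K^*$. This structure expands $\bA$, and it depends on $(\bA,y)$ in a Borel and equivariant way.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Detecting finite subgroups}

Let $H$ be a finite group of order $n$. Let $\K_H$ be the class of structures $(\N,C)$ with $C\subseteq\N$ and $|C|=n$. This class is $G_\delta$ and discrete, and none of its members is definable from equality. Let $\K^*_H$ consist of the expansions by an $n$-ary relation of the form $G\cdot\bar c$, where $\bar c$ enumerates $C$ and $G$ is a group of permutations of $C$ containing no copy of $H$. For $H=\Z/2\Z$, the problem is to order two marked points.

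\begin{prop}\label{prop:finite}
For a countably infinite group $\Gamma$, the class $\K_H$ admits $\Gamma$-equivariant expansions to $\K_H^*$ generically if and only if $H$ does not embed into $\Gamma$.
\end{prop}

\begin{proof}
If $H$ does not embed into $\Gamma$, then the relation $\stab_\Gamma(C)\cdot\bar c$ witnesses $(*)_\Gamma$, and Theorem~\ref{thm:classification} applies. If $H\le\Gamma$, consider $C=H$. If $H$ preserves a relation $G\cdot\bar c$, then $G$ contains the left translations by $H$. So $(*)_\Gamma$ fails at an isolated point of $\K_H$.
\end{proof}

\subsection{Actions that are not proper}

\begin{prop}\label{prop:nonproper}
Let $\Gamma\le\Si$ be discrete but not proper, and let $\K=2^\N$ be the class of all unary predicates. There is a Borel class $\K^*$ such that generic equivariant expansions exist for exactly one of $\Gamma$ and the regular action of $\Z$.
\end{prop}

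\begin{proof}
If $\Gamma$ is finite, let $\K^*$ add a finite non-empty set. Any $\Gamma$-orbit gives a solution for $\Gamma$. A solution for $\Z$ would give, by taking minima, a Borel transversal for the shift on an invariant dense $G_\delta$ subset of $2^\Z$. This is impossible, since every non-empty open subset of $2^\Z$ meets a non-trivial translate of itself.

Otherwise some stabilizer $\Gamma_a$ is infinite. It is closed and discrete, hence not compact, so it has an infinite orbit $\Gamma_ab$. Let $\K^*$ add a connected locally finite graph. The Cayley graph gives a solution for $\Z$. Suppose that $f$ is a solution for $\Gamma$. There are $n\in\N$ and a finite partial function $p$ from $\N$ to $2$ such that $a,b$ are at distance $n$ in $f(\bA)$ for the generic $\bA\supseteq p$.

Let $F_0$ be the set of points of $\dom(p)$ with finite $\Gamma_a$-orbit, and let $\Delta\le\Gamma_a$ be its pointwise stabilizer. As $\Delta$ has finite index, all points of $F_1=(\dom(p)\cup\{b\})\setminus F_0$ have infinite $\Delta$-orbits. By Neumann's Separation Lemma \cite[Section~4.2]{Hodges}, there are $\delta_0,\delta_1,\dots\in\Delta$ with the sets $\delta_iF_1$ pairwise disjoint. The generic $\bA\supseteq p\res F_0$ extends infinitely many $\delta_ip$. So infinitely many of the distinct points $\delta_ib$ are at distance $n$ from $a$ in $f(\bA)$, contradicting local finiteness.
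\end{proof}

\subsection{Vizing's Theorem}

Fix $d\ge2$. Let $\K$ be the class of connected graphs of maximum degree at most $d$, and let $\K^*$ add a proper edge colouring with $d+1$ colours. Both classes are $G_\delta$. No member of $\K$ has TAC, and none is finitary.

\begin{prop}\label{prop:vizing}
For every proper $\Gamma$, the class $\K$ admits $\Gamma$-equivariant expansions to $\K^*$ generically.
\end{prop}

\begin{proof}
A \tb{buffer} is a copy of $K_{d,d}$ with one edge $uv$ removed. For any colours $\alpha,\beta$, a buffer has a proper edge colouring in which $\alpha$ is absent at $u$ and $\beta$ is absent at $v$. Indeed, colour $K_{d,d}$ with $d$ colours so that $uv$ receives $\alpha$, leaving $\beta$ unused if $\beta\ne\alpha$.

Let $\PP$ consist of the following conditions. The domain is the disjoint union of a set $F$ and the vertex sets of some buffers. The condition completely describes a graph on this domain, in which every vertex of $F$ has degree $d$, each buffer is an induced subgraph, and exactly one edge leaves each buffer, joining its vertex $u$ to $F$. It also describes the colour relations on exactly the pairs that meet $F$, and these properly colour the edges meeting $F$. By Theorem~\ref{thm:criterion}, it suffices to check that $\PP$ is a gluing family.

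Take $q_i,V,\OO$ as in the definition, let $F_i$ be the set $F$ of $q_i$, and fix $G\in V$. By the degree bound, the only edges of $G$ leaving $\dom(q_i)$ start at the vertices $v$ of its buffers, with at most one at each. Colour $G$ by Vizing's Theorem. Uncolour the edges inside the buffers of the $q_i$, and recolour the edges meeting each $F_i$ as $q_i$ prescribes. This partial colouring is proper, and it extends over the buffers by the first paragraph. We obtain an expansion $G^*\in\K^*\cap\bigcap_i[q_i]$ of $G$. It lies in some $O\in\OO$.

Choose a finite non-empty connected set $F\supseteq\bigcup_i\dom(q_i)$ so large that every structure agreeing with $G^*$ on $F$ lies in $O$, and every member of $\K$ agreeing with $G$ on $F$ lies in $V$. Starting from $G^*\res F$, attach new buffers until all vertices of $F$ have degree $d$, and colour the attaching edges greedily. This gives $q\in\PP$ extending all the $q_i$, with $\emptyset\neq[q]\subseteq O$. At least one buffer was attached, since $G$ is infinite and connected. Joining an infinite ray to its vertex $v$ gives a member of $[q]_\LL\cap V$.
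\end{proof}

This concerns the generic graph in $\K$. It does not settle whether Vizing's Theorem holds Baire measurably for every Borel graph of bounded degree \cite[Problem~5.6]{W}.

\section{Problems}\label{sec:problems}

Our results are complete for groups acting on themselves. For other actions, Corollary~\ref{cor:independent} and Proposition~\ref{prop:nonproper} identify the discrete subgroups of $\Si$ that behave like $\Z$ on non-finitary structures. We have not treated non-discrete subgroups, for which the counting in Lemma~\ref{lem:markers} is not available.

\begin{prob}
Which closed subgroups $H\le\Si$ satisfy $\Si/H\approx T_\Z$ for every language? Does the automorphism group of the $3$-regular tree, acting on its vertices?
\end{prob}

\appendix
\section{Existence of markers}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:markers}]
We first choose $k$-tuples $\bar v_1,\dots,\bar v_r$ such that every $\delta\in\Gamma\setminus\{1\}$ satisfies $\delta\bar v_j\cap\bar v_j=\emptyset$ for some $j$. Any $\bar v_1$ works for all but finitely many $\delta$. Each remaining $\delta\neq1$ moves infinitely many points, and so it moves some $k$-tuple off itself.

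Let $L$ be the union of $F_0$ and the $\bar v_j$, and let $K=\{\delta\in\Gamma:\delta L\cap L\ne\emptyset\}$. This is a finite symmetric set containing $1$. Let $Q\supseteq K$ be a large finite symmetric subset of $\Gamma$, and write $Q^n$ for the set of products of $n$ elements of $Q$.

Give the elements of $\Gamma$ independent uniformly random labels from the set $\{*\}\cup(\{1,\dots,r\}\times\{0,1\})$. An element $p\in Q^3\setminus K$ with label $(j,i)$ \tb{proposes} the tuple $p\bar v_j$. We put this tuple into $\UU_i$ if it is disjoint from the tuples proposed by all other elements. The chosen tuples are pairwise disjoint, and they miss $F_0$ because $p\notin K$. We have $F\subseteq Q^3L$, so $\gamma F_0\cap F\ne\emptyset$ implies $\gamma\in Q^3K\subseteq Q^4$. It therefore suffices to show that, with positive probability, $\gamma\,\UU_0\cap\UU_1\ne\emptyset$ for all $\gamma\in Q^4\setminus\{1\}$.

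Fix such a $\gamma$, and write $\gamma=ab^{-1}$ with $a,b\in Q^2$. For $p\in bQ$, both $p$ and $\gamma p$ lie in $Q^3$. For at least $|Q|-2|K|$ of these $p$, neither lies in $K$. For each such $p$, choose $j$ so that $p^{-1}\gamma p$ moves $\bar v_j$ off itself. Then $p\bar v_j$ and $\gamma p\bar v_j$ are disjoint. Let $A_p$ be the event that $p$ has label $(j,0)$, that $\gamma p$ has label $(j,1)$, and that all other elements of
\[N_p=pK\cup\gamma pK\]
have label $*$. It has probability at least $\varepsilon=(2r+1)^{-2|K|}$. A proposal meeting $pL\cup\gamma pL$ must come from an element of $N_p$. So on $A_p$ we have $p\bar v_j\in\UU_0$ and $\gamma p\bar v_j\in\UU_1$.

Each $N_p$ has at most $2|K|$ elements, and each element of $\Gamma$ lies in $N_{p'}$ for at most $2|K|$ values of $p'$. We can thus greedily select at least $(|Q|-2|K|)/(4|K|^2)$ values of $p$ with pairwise disjoint $N_p$. The corresponding events are independent. Hence the probability that $\gamma\,\UU_0\cap\UU_1=\emptyset$ for some $\gamma\in Q^4\setminus\{1\}$ is at most
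\[|Q|^4\,(1-\varepsilon)^{(|Q|-2|K|)/(4|K|^2)}.\]
Since $K$ and $\varepsilon$ do not depend on $Q$, this is less than $1$ when $Q$ is large enough.
\end{proof}

\end{document}
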